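\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathcal B}}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\one{{\bf 1}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}

\begin{document}

\title{Uniform Approximation to Excursion Probabilities of Non-centered Smooth Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=Z+m$, where $Z$ is a centered, unit-variance $C^2$ Gaussian field on a compact convex set, with gradient covariance $\La$. We approximate $P=\P\{\sup X\ge u\}$ by the expected Euler characteristic of the excursion set, uniformly over all levels $u$ and all means with $\nabla^2m\preceq\theta(u-\sup m)\La$. The means need not be smooth or finite. As $P\to0$, the relative error tends to zero uniformly if and only if $\theta\le1$. For $\theta<1$ the error is at most $P^{\kappa(\theta)-o(1)}$, where the exponent $\kappa(\theta)>1$ is identified and shown to be optimal. For a mean with no curvature bound, the approximation is asymptotically exact once $m$ is replaced by a semiconcave envelope. For stationary fields with covariance $O(1/\log|t|)$, the error bounds are also uniform over all closed convex domains, bounded or not. The squared exponential covariance gives $\kappa(\theta)=1+(1-\theta)^2/2$.
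\end{abstract}

\section{Introduction}
Let $X=\{X(t):t\in T\}$ be a smooth Gaussian random field with excursion set $A_u=\{t\in T:X(t)\ge u\}$. The probability $P=\P\{A_u\ne\emptyset\}$ can rarely be computed, and it is commonly replaced by the expected Euler characteristic $\E\{\chi(A_u)\}$. Accounts of this method, and of the double sum and Rice methods, are given in Piterbarg (1996), Adler and Taylor (2007) and Aza\"is and Wschebor (2009).

For centered unit-variance fields, Taylor et al.\ (2005) proved that
\begin{equation}\label{eq:EEC}
P=\E\{\chi(A_u)\}\big(1+o(e^{-\alpha u^2})\big),\qquad u\to\infty,
\end{equation}
and bounded $\alpha>0$ from below in terms of a critical variance [see also Aza\"is and Wschebor (2008)]. Cheng (2015, Theorem 2.6) obtained \eqref{eq:EEC}, with an unspecified $\alpha$, for non-centered fields on rectangles. He assumed a H\"older condition on the second derivatives, and non-degeneracy of the field and its first two derivatives at every pair of points. Nonconstant variances were treated by Cheng and Xiao (2016), Kuriki et al.\ (2022) and Cheng (2023). In these asymptotic results the mean and the domain stay fixed while $u\to\infty$. They therefore do not cover a mean whose size is comparable with the level, or a domain that grows with it. The double sum method does allow level-dependent trends [D\c{e}bicki et al.\ (2017), Bai et al.\ (2018)], but it gives only the leading term.

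In this paper the mean, the domain and the level vary together. Write $X=Z+m$, with $Z$ centered and of unit variance, let $\La(t)=\Cov(\nabla Z(t))$, and consider all pairs $(m,u)$ such that
\begin{equation}\label{eq:class}
\nabla^2m\preceq\theta\,(u-\sup m)\,\La .
\end{equation}
The condition is one-sided and is understood in the sense of convexity. The mean may have kinks, arbitrarily steep slopes and arbitrarily negative curvature. It may also equal $-\infty$ off a closed convex set, so all such subdomains are included. Let $\Delta_\theta(p)$ be the supremum of $|\E\{\chi(A_u)\}-P|$ over the pairs with \eqref{eq:class} and $P\le p$. Our main result, Theorem \ref{thm:main}, shows that for $0\le\theta<1$,
\begin{equation}\label{eq:main}
\lim_{p\to0}\frac{\log\Delta_\theta(p)}{\log p}=\kappa(\theta):=\min\Big\{\kappa_*,\ 1+\frac{(1-\theta)^2}{\sigma^2}\Big\}>1,
\end{equation}
where $\kappa_*$ and $\sigma^2$ are the covariance quantities in \eqref{eq:constants}. A fixed $C^2$ mean satisfies \eqref{eq:class} for every $\theta>0$ once $u$ is large. Thus Cheng's theorem follows, with an explicit $\alpha$ and weaker hypotheses (Corollary \ref{cor:fixed}). The exponent is optimal for the class; an individual mean may have a smaller error.

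We then treat the remaining values of $\theta$. The relative error still tends to zero uniformly when $\theta=1$, and it fails to do so for every $\theta>1$ (Theorem \ref{thm:threshold}). So the heuristic cannot hold uniformly over all means. However, it holds to first order for all means if $m$ is replaced by its least majorant with $\theta=1$ (Theorem \ref{thm:envelope}). Theorem \ref{thm:RN} extends \eqref{eq:main} and the threshold $\theta=1$ to stationary fields on all of $\R^N$, under a logarithmic decay condition whose order cannot be relaxed. In Section 3 we evaluate $\kappa(\theta)$ for monotone covariances.

The proofs count critical points that are not global maxima, an idea of Taylor et al.\ (2005). To make the count uniform in $m$, we use the parametrization of subdifferentials due to Minty (1962) and the envelopes of Moreau (1965). Morse theory of a similar kind, for sets of positive reach, appears in Fu (1989).

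\section{Excursion Probability}

\subsection{Gaussian Random Fields on Compact Convex Sets}
Until Section 2.3, $T\subset\R^N$ is compact and convex with nonempty interior. We write $|\cdot|$ for the Euclidean and operator norms, and equip $C^2(T)$ with $\|f\|=\max_T(|f|+|\nabla f|+|\nabla^2f|)$. The standard normal density and tail are $\phi$ and $\Psi$. The field $Z$ is centered and Gaussian, with unit variance and covariance $\rho(s,t)$. We assume:
\begin{itemize}
\item[({\bf H}1).] $Z\in C^2(T)$ almost surely.
\item[({\bf H}2).] $\La(t)$ is positive definite for all $t\in T$, and $\rho(s,t)<1$ for $s\ne t$.
\end{itemize}
Both conditions follow from those of Cheng (2015). They imply that $Z(t)$ is independent of $\nabla Z(t)$, that $\Cov(Z(t),\nabla^2Z(t))=-\La(t)$, and that $1-\rho(s,t)\ge c|s-t|^2$ for some $c>0$.

It is convenient to work with $b=u-m$. A \emph{barrier} is a lower semicontinuous function $b:T\to(0,\infty]$ with $v=v(b):=\inf b\in(0,\infty)$. Put
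\[
A(b)=\{t:Z(t)\ge b(t)\}=A_u,\qquad P(b)=\P\{A(b)\neq\emptyset\}\ge\Psi(v).
\]
We write $\nabla^2b\succeq-w\La$ if, for all $s,t\in T$, the function $b(s+\tau(t-s))+wq(\tau)$ is convex in $\tau\in[0,1]$, where $q''(\tau)=(t-s)^T\La(s+\tau(t-s))(t-s)$. For $b\in C^2(T)$ this is the usual matrix inequality. Let $\B_\theta$ be the set of barriers with $\nabla^2b\succeq-\theta v(b)\La$; this is the meaning of \eqref{eq:class}. The \emph{restriction} of $b$ to a closed convex set equals $b$ on that set and $\infty$ elsewhere. Unless it is identically $\infty$, it stays in $\B_\theta$. Constants $c,C$ may depend on $Z$, $T$ and $\theta$, but never on $b$.

Let $H$ be the space of functions $h=\Cov(Z(\cdot),\xi)$, with $\xi$ in the closed linear span of $Z$ and $\|h\|_H^2=\Var(\xi)$. For $B\subset C^2(T)$ let $I(B)=\inf\{\|h\|_H^2:h\in B\cap H\}$. We use the following facts [Bogachev (1998), Chapters 2--4]. The norm $\|Z\|$ has all exponential moments, closed balls of $H$ are compact in $C^2(T)$, and
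\begin{equation}\label{eq:LDP}
-I(B^\circ)\le\liminf_{w\to\infty}\frac{2\log\P\{Z\in wB\}}{w^2}\le\limsup_{w\to\infty}\frac{2\log\P\{Z\in wB\}}{w^2}\le-I(\bar B).
\end{equation}
In particular, $\log\P\{\max Z\ge w\}\sim-w^2/2$. The constants in \eqref{eq:main} are
\begin{equation}\label{eq:constants}
\begin{split}
\kappa_*&=\inf\big\{\|h\|_H^2:\ \{t\in T:h(t)\ge1\}\text{ is not convex}\big\},\\
\sigma^2&=\sup_{t\in T,\,|e|=1}\frac{\Var(e^T\nabla^2Z(t)e\mid Z(t))}{(e^T\La(t)e)^2},
\end{split}
\end{equation}
with $\inf\emptyset=1/0=\infty$. Note that $\kappa_*$ involves only the law of $Z$ at three collinear points.

Fix $\theta\ge0$ and $b\in\B_\theta$. A point $t$ with $b(t)<\infty$ is \emph{critical} if $(Z-b)(s)\le(Z-b)(t)+o(|s-t|)$ as $s\to t$ in $T$. For a smooth mean on a rectangle, these are the extended outward critical points. Let $\bar\nu(b)$ be the number of critical points, let $\nu(b)$ be the number of those in $A(b)$, and put
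\[
R(b)=\E\{(\nu(b)-1)_+\}.
\]
Set $K=(1+\theta\max_T|\La|)v$. Then $\beta=b+K|\cdot|^2/2$ is $v$-strongly convex. For $x\in\R^N$ define
\[
J(x)=\mathop{\rm argmin}_{t\in T}\{\beta(t)-\langle x,t\rangle\},\qquad g(x)=x-KJ(x),\qquad F(x)=g(x)-\nabla Z(J(x)).
\]
The map $J$ is $(1/v)$-Lipschitz, so $g$ is $C$-Lipschitz. Moreover $t=J(x)$ if and only if $x\in\partial\beta(t)$. A point $t$ is critical exactly when $\nabla Z(t)+Kt\in\partial\beta(t)$. Hence $J$ maps the zeros of $F$ bijectively onto the critical points. Wherever $J$ is differentiable,
\[
DF(x)=Dg(x)-\nabla^2Z(J(x))DJ(x).
\]
Since $F$ is only Lipschitz, we prove the Kac--Rice formula that we need.

\begin{lemma}\label{lem:KR}
Almost surely, $F$ has finitely many zeros, and at each of them $J$ is differentiable and $\det DF\ne0$. For every Borel function $\Gamma\ge0$ on $\R^N\times C^2(T)$,
\begin{equation}\label{eq:KR}
\E\sum_{F(x)=0}\Gamma(x,Z)=\int_{\R^N}\E\big\{|\det DF(x)|\,\Gamma(x,Z)\,\big|\,\nabla Z(J(x))=g(x)\big\}\,p_{\nabla Z(J(x))}(g(x))\,dx.
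\end{equation}
\end{lemma}
\begin{proof}
Fix $t_0\in T$ and put $G=\nabla Z(t_0)$. By regression, $Z=Z^\circ+\langle G,\psi\rangle$, where $\psi\in C^2(T)^N$ is deterministic and $Z^\circ$ is independent of $G$. Thus $\nabla Z=\nabla Z^\circ+VG$ with $V(t_0)=I_N$, and $V$ is invertible on a relatively open neighborhood $U$ of $t_0$. Finitely many such sets cover $T$, so it suffices to work on the open set $J^{-1}(U)$. There
\[
F(x)=V(J(x))(\Phi(x)-G),\qquad\Phi(x)=V(J(x))^{-1}\big(g(x)-\nabla Z^\circ(J(x))\big),
\]
and $\Phi$ is locally Lipschitz and independent of $G$. By Rademacher's theorem and the area formula, the points where $J$ is not differentiable or $\det D\Phi=0$ have a null image under $\Phi$. Almost surely $G$ avoids this image. At a zero of $F$ we have $DF=V(J)D\Phi$, so all zeros are non-degenerate, hence isolated. They are finite in number because $F(x)-x$ is bounded.

The area formula, applied conditionally on $Z^\circ$, shows that the zeros in $J^{-1}(U)$ contribute
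\[
\int_{J^{-1}(U)}\E\big\{|\det D\Phi(x)|\,\Gamma(x,Z^\circ+\langle\Phi(x),\psi\rangle)\,p_G(\Phi(x))\big\}\,dx
\]
to the left side of \eqref{eq:KR}. Given $Z^\circ$, the equation $\nabla Z(J(x))=g(x)$ means $G=\Phi(x)$, and the density of $\nabla Z(J(x))$ at $g(x)$ is $p_G(\Phi(x))/|\det V(J(x))|$. By Bayes' formula the two integrands agree.
\end{proof}

\begin{lemma}\label{lem:Morse}
Almost surely, $A(b)$ is empty or homotopy equivalent to a compact manifold with boundary, and
\begin{equation}\label{eq:Morse}
\chi(A(b))=\sum_{F(x)=0,\ J(x)\in A(b)}{\rm sign}\det DF(x),\qquad\sum_{F(x)=0}{\rm sign}\det DF(x)=1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:err}
\big|\chi(A(b))-\one_{\{A(b)\ne\emptyset\}}\big|\le(\nu(b)-1)_+ .
\end{equation}
\end{lemma}
\begin{proof}
The second identity in \eqref{eq:Morse} holds because $F(x)-x$ is bounded, so that $F$ has degree one. Let $f=b-Z$. By \eqref{eq:KR} and the independence of $Z(t)$ and $\nabla Z(t)$, almost surely $f\neq0$ at every critical point. Take $a>K+\|Z\|$ and form the Moreau envelope
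\[
f_a(y)=\min_{t\in T}\{f(t)+a|t-y|^2/2\},\qquad y\in\R^N.
\]
The function being minimized is strongly convex in $t$. Its minimizer $\pi(y)$ is Lipschitz in $y$, and $f_a$ is a coercive $C^1$ function with $\nabla f_a(y)=a(y-\pi(y))$.

Let $A_a=\{f_a\le0\}$. Then $A(b)\subset A_a$ and $\pi(A_a)\subset A(b)$. If $y\in A_a$, the segment $[y,\pi(y)]$ lies in $A_a$, as we see by taking $t=\pi(y)$ in the minimum. If $y\in A(b)$, the convex function $f+a|\cdot-y|^2/2$ is nonpositive at both ends of this segment, so the segment lies in $A(b)$. Hence the inclusion of $A(b)$ in $A_a$ is a homotopy equivalence.

Now $t=\pi(y)$ if and only if $a(y-t)+\nabla Z(t)+Kt\in\partial\beta(t)$. It follows that $\Theta=J+F/a$ is a homeomorphism of $\R^N$, with $\pi\circ\Theta=J$ and $\nabla f_a\circ\Theta=F$. It preserves orientation, since $\Theta(x)-x/a$ is bounded. So the zeros of $\nabla f_a$ are the critical points $J(x)$, their indices are ${\rm sign}\det DF(x)$, and $f_a=f\ne0$ at these points. Thus $A_a$ is a compact $C^1$ domain on whose boundary $\nabla f_a$ points outward. The Poincar\'e--Hopf theorem gives the first identity in \eqref{eq:Morse}. If $A(b)\ne\emptyset$, one of the terms comes from a global minimizer of $f_a$, which has index $1$. This gives \eqref{eq:err}.
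\end{proof}

Together, \eqref{eq:KR} and \eqref{eq:Morse} express $\E\{\chi(A(b))\}$ as a single integral over $\R^N$. The next lemma is the source of all the uniformity below.

\begin{lemma}\label{lem:uniform}
For $b\in\B_\theta$ with $v\ge1$ and every Borel set $B\subset C^2(T)$,
\begin{equation}\label{eq:uniform}
\E\{\bar\nu(b)\one_{\{Z\in B\}}\}\le C\,\E\{(v+\|Z\|)^{2N}\one_{\{{\rm dist}(Z,B)\le C\}}\}.
\end{equation}
If $B$ is closed and $\gamma<I(B)$, then $\E\{\bar\nu(b)\one_{\{Z\in vB\}}\}\le e^{-\gamma v^2/2}$ for all $b\in\B_\theta$ with $v$ large enough.
\end{lemma}
\begin{proof}
We have $|\det DF|\le C(1+\|Z\|)^N$. Fix $x$, and put $t=J(x)$ and $\zeta=\La(t)^{-1/2}\nabla Z(t)$. Then $Z=Z^\circ+\langle\zeta,\psi\rangle$, where $Z^\circ$ is independent of the standard normal vector $\zeta$ and the components of $\psi$ have norm at most $C$. Changing $\zeta$ by at most $2$ therefore changes $Z$ by at most $C$ in norm.

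For any $y\in\R^N$, there is a unit ball inside $\{y':|y'-y|\le2\}$ on which $p_\zeta\ge c\,p_\zeta(y)$. One may center it at $y-y/|y|$ if $|y|\ge1$, and at $0$ otherwise. Take $y=\La(t)^{-1/2}g(x)$ and average over this ball. The integrand in \eqref{eq:KR}, with $\Gamma=\one_{\{Z\in B\}}$, is then at most
\[
C\,\E\big\{(1+\|Z\|)^N\one_{\{{\rm dist}(Z,B)\le C\}}\one_{\{|\nabla Z(J(x))-g(x)|\le C\}}\big\}.
\]
The last indicator forces $|x|\le C(v+\|Z\|)$, and integration in $x$ gives \eqref{eq:uniform}.

Let $B^\delta$ be the closed $\delta$-neighborhood of a closed set $B$. Compactness of the balls of $H$ gives $I(B^\delta)\uparrow I(B)$ as $\delta\downarrow0$. For large $v$, ${\rm dist}(Z,vB)\le C$ implies $Z\in vB^\delta$. The second assertion now follows from H\"older's inequality and \eqref{eq:LDP}.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $0\le\theta<1$, and let $B=B_1\cup B_2\subset C^2(T)$, where
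\begin{align*}
B_1&=\{h:\ h(t)\ge1\text{ and }e^T\nabla^2h(t)e\ge-\theta e^T\La(t)e\text{ for some }t\in T,\ |e|=1\},\\
B_2&=\{h:\ \{h\ge1\}\text{ is not convex}\}.
\end{align*}
Then $B$ is closed and $I(B)=\kappa(\theta)>1$. If $b\in\B_\theta$ and $Z\notin vB$, then $\nu(b)\le1$.
\end{lemma}
\begin{proof}
The set $B_1$ is closed by compactness. Suppose that $h_n\in B_2$ and $h_n\to h\notin B_2$. There are segments $[s_n,t_n]$ on which $h_n$ is not concave, with $h_n(s_n),h_n(t_n)\ge1$. So $e_n^T\nabla^2h_n(y_n)e_n\ge0$ for some $y_n\in[s_n,t_n]$ and $|e_n|=1$. Along a subsequence, $y_n$ converges to a point of the convex set $\{h\ge1\}$, and hence $h\in B_1$. Thus $B$ is closed.

By definition $I(B_2)=\kappa_*$. For given $t$ and $e$, the variable $e^T\nabla^2Z(t)e/(e^T\La(t)e)+Z(t)$ is independent of $Z(t)$. Its variance $\sigma^2(t,e)$ is the ratio in \eqref{eq:constants}. The least value of $\|h\|_H^2$ under the two constraints in $B_1$ is therefore
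\begin{equation}\label{eq:local}
\min_{z\ge1}\{z^2+(z-\theta)^2/\sigma^2(t,e)\}=1+(1-\theta)^2/\sigma^2(t,e).
\end{equation}
Hence $I(B)=\kappa(\theta)$. This infimum is attained if it is finite. If $\|h\|_H\le1$ and $h(t)\ge1$, then $h=\rho(t,\cdot)$. This function has $\{h\ge1\}=\{t\}$ and $\nabla^2h(t)=-\La(t)$, so it is not in $B$. Thus $\kappa(\theta)>1$.

If $Z\notin vB$, the set $\{Z\ge v\}\cap\{b<\infty\}$ is convex and contains $A(b)$. On it $\nabla^2Z\prec-\theta v\La$, so $Z-b$ is strictly concave there and has at most one critical point.
\end{proof}

For lower bounds we must rule out cancellation between components and holes of $A(b)$. We do this with barriers that are very steep away from a segment.

\begin{lemma}\label{lem:test}
Let $s\ne t$ in $T$, let $e=(t-s)/|t-s|$, and let $t_0$ lie strictly between $s$ and $t$. Let $b_0(y)$ be a polynomial in $e^Ty$ with constant second derivative $-a\le0$, such that $b_0\ge w\ge2$ on $[s,t]$. Assume that $a=0$, or that $a<\theta w\,e^T\La(y)e$ for all $y\in T$ with $|y-(s+t)/2|\le|t-s|$. Then there are $C^\infty$ barriers $b_n\in\B_\theta$ with $\lim_nP(b_n)\le\P\{\max_{[s,t]}Z\ge w\}$ and
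\[
\liminf_{n\to\infty}\big[\E\{\chi(A(b_n))\}-P(b_n)\big]\ge\P\{Z(s)>b_0(s),\ Z(t)>b_0(t),\ Z(t_0)<b_0(t_0)\}.
\]
\end{lemma}
\begin{proof}
Let $d$ be the distance to the line through $s$ and $t$. Choose a convex $C^\infty$ function $\varrho\ge0$ that vanishes exactly on the closed ball with diameter $[s,t]$, and has $\nabla^2\varrho\succeq I_N$ outside the concentric ball of twice the radius. Put $b_n=b_0+n(d^2+\varrho)$. These functions increase to the restriction of $b_0$ to $[s,t]$. By compactness, $v(b_n)\uparrow\min_{[s,t]}b_0\ge w$, and the bound on $\lim P(b_n)$ follows in the same way. Also
\[
\nabla^2b_n=-a\,ee^T+2n(I_N-ee^T)+n\nabla^2\varrho .
\]
This matrix is nonnegative if $a=0$, and it is nonnegative outside the larger ball if $n\ge a$. If $a>0$, then inside that ball the form $\theta v(b_n)\La-a\,ee^T$ is bounded, and uniformly positive at $e$ for large $n$. Adding $2n(I_N-ee^T)$ makes it positive definite. So $b_n\in\B_\theta$ for large $n$.

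On $\{\|Z\|\le n\}$, the function $Z-b_n$ is concave on each hyperplane orthogonal to $e$. The projection of $A(b_n)$ to the line then has convex fibers. By the Vietoris--Begle theorem, $A(b_n)$ has the \v Cech cohomology of a compact subset of $\R$, and so $\chi(A(b_n))$ is its number of components. By \eqref{eq:err} and \eqref{eq:uniform}, the event $\{\|Z\|>n\}$ contributes $o(1)$ to the error.

Finally, suppose that the three inequalities in the statement hold. On the hyperplane through $t_0$ we have $Z-b_n\le Z(t_0)-b_0(t_0)+\|Z\|d-nd^2$, which is negative for large $n$. Then $A(b_n)$ contains $s$ and $t$ in different components. Fatou's lemma completes the proof.
\end{proof}

We are ready for the main theorem, which contains \eqref{eq:main}.

\begin{theorem}\label{thm:main}
Assume $({\bf H}1)$ and $({\bf H}2)$, and let $0\le\theta<1$. Then $\kappa(\theta)>1$, and the following hold.
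\begin{itemize}
\item[(i)] For every $\gamma<\kappa(\theta)$ there is $p_0>0$ such that, for all $b\in\B_\theta$ with $P(b)\le p_0$,
\[
|\E\{\chi(A(b))\}-P(b)|\le\E\big|\chi(A(b))-\one_{\{A(b)\ne\emptyset\}}\big|\le P(b)^\gamma .
\]
\item[(ii)] For every $\gamma>\kappa(\theta)$ and all small $p$, there is a $C^\infty$ barrier $b\in\B_\theta$ with $P(b)\le p$ and $\E\{\chi(A(b))\}-P(b)\ge p^\gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We may take $\gamma>1$. Choose $\gamma'\in(\gamma,\kappa(\theta))$. Since $P(b)\ge\Psi(v)$, a small $p_0$ forces $v$ to be large. Lemmas \ref{lem:uniform} and \ref{lem:bad} then give
\begin{equation}\label{eq:R}
R(b)\le\E\{\bar\nu(b)\one_{\{Z\in vB\}}\}\le e^{-\gamma'v^2/2}\le\Psi(v)^\gamma\le P(b)^\gamma,
\end{equation}
and we apply \eqref{eq:err}.

(ii) Choose $\gamma'\in(\kappa(\theta),\gamma)$. We first find $h\in H$ with $\|h\|_H^2<\gamma'$, points $s,t_0,t$ and a polynomial $\ell$ such that
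\begin{equation}\label{eq:three}
h(s)>\ell(s),\qquad h(t)>\ell(t),\qquad h(t_0)<\ell(t_0),
\end{equation}
and such that Lemma \ref{lem:test} applies to $b_0=w\ell$ for all $w\ge2$.

If $\kappa_*<\gamma'$, take $\ell\equiv1$ and multiply a suitable element of $B_2\cap H$ by a constant slightly larger than $1$. Otherwise, \eqref{eq:local} and continuity give an interior point $t_0$, a unit vector $e$ and $h$ with $\|h\|_H^2<\gamma'$, $h(t_0)>1$ and $e^T\nabla^2h(t_0)e>-\theta e^T\La(t_0)e$. Choose $a\geq0$ with $a>-e^T\nabla^2h(t_0)e$, taking $a=0$ if $\theta=0$ and $a<\theta e^T\La(t_0)e$ if $\theta>0$. For small $\delta>0$, the required properties hold with $s=t_0-\delta e$, $t=t_0+\delta e$ and
\[
\ell(y)=h(t_0)+\delta^3+\tau\,e^T\nabla h(t_0)-a\tau^2/2,\qquad\tau=e^T(y-t_0).
\]

The inequalities \eqref{eq:three} define an open subset of $C^2(T)$. By \eqref{eq:LDP} and Lemma \ref{lem:test}, for any $\ep>0$ and all large $w$ there is a smooth $b\in\B_\theta$ with $P(b)\le e^{-(1-\ep)w^2/2}$ and $\E\{\chi(A(b))\}-P(b)\ge e^{-\gamma'w^2/2}$. Take $\ep=1-\gamma'/\gamma$ and choose $w$ so that $e^{-(1-\ep)w^2/2}=p$.
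\end{proof}

\begin{corollary}\label{cor:fixed}
Assume $({\bf H}1)$ and $({\bf H}2)$. Let $m:T\to[-\infty,\infty)$ be a fixed upper semicontinuous function, not identically $-\infty$, such that $m-C|\cdot|^2$ is concave for some $C$. Then \eqref{eq:EEC} holds for every $\alpha<(\kappa(0)-1)/2$.
\end{corollary}
\begin{proof}
For each $\theta>0$ we have $u-m\in\B_\theta$ for large $u$. Moreover $\log P\sim-u^2/2$, and $\kappa(\theta)\to\kappa(0)$ as $\theta\downarrow0$. Apply Theorem \ref{thm:main}(i).
\end{proof}

\subsection{The Curvature Threshold and Arbitrary Means}
When $\theta=1$ we have to compare $R(b)$ with $P(b)$ itself, and logarithmic estimates are too crude. We localize as in the double sum method.

Consider a grid of closed cubes $Q_k$, $k\in{\mathbb Z}^N$, and an integer $L\ge1$. Let $b^k$ be the restriction of $b$ to the cube $\bigcup_{|j-k|_\infty\le L}Q_j$; terms with $b^k\equiv\infty$ are omitted below. Put
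\[
E_k=\{A(b)\cap Q_k\ne\emptyset\},\qquad S=\sum_k\P(E_k),\qquad S_L=\sum_{|j-k|_\infty>L}\P(E_j\cap E_k).
\]
Note that $\sum_kP(b^k)\le(2L+1)^NS$.

\begin{lemma}\label{lem:grid}
For every barrier, $S^2\le P(b)\,[(2L+1)^NS+S_L]$. For $b\in\B_\theta$, we also have $R(b)\le\sum_kR(b^k)+S_L$.
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality for $\sum_k\one_{E_k}$, which vanishes when $A(b)=\emptyset$. For the second, note that a critical point of $b$ lying in the cube that defines $b^j$ is critical for $b^j$. Suppose that $\nu(b)\geq1$, and fix one of the points it counts, say in $Q_k$. The cube that defines $b^k$ contains at most $(\nu(b^k)-1)_+$ others. Each $Q_j$ with $|j-k|_\infty>L$ contains at most $\one_{E_j}+(\nu(b^j)-1)_+$ of them. Sum and take expectations.
\end{proof}

For $t\in T$, write
\begin{equation}\label{eq:reg}
Z=z\,\rho(t,\cdot)+Y,\qquad z=Z(t),\qquad M=\|Y\|.
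\end{equation}
Here $Y$ is independent of $z$, $Y(t)=0$, $\nabla Y(t)=\nabla Z(t)$ and $M\le C\|Z\|$. Suppose that $t\in D\subset T$ and ${\rm diam}\,D\le d/w$, with $d$ fixed and $w$ large. Then $1/2\le\rho(t,\cdot)\le1$ on $D$, so $\sup_DZ\ge w$ implies $z_+\ge w-dM/w$. Consequently
\begin{equation}\label{eq:small}
\E\big\{(1+|z-w|)^N\one_{\{\sup_DZ\ge w\}}\,\big|\,Y\big\}\le Ce^{2dM}\Psi(w).
\end{equation}
Indeed, if $dM\le w^2/2$, use $\phi(w-dM/w+x)\le\phi(w)e^{dM-wx/2}$ for $x\ge0$. If $dM>w^2/2$, the left side is at most $Cw^N\le Ce^{w^2}\Psi(w)$.

\begin{lemma}\label{lem:double}
Let $b$ be any barrier and let the grid have side $1/v$. As $v\to\infty$, uniformly in $b$ and $L$,
\[
S_L\le(Ce^{-cL}+o(1))S\qquad\text{and}\qquad S\le CP(b).
\]
\end{lemma}
\begin{proof}
Put $v_k=\inf_{Q_k\cap T}b$, so that $\Psi(v_k)\le\P(E_k)$. By symmetry we consider pairs with $v_k\le v_j$ and $n=|j-k|_\infty\ge2$. Only cubes that meet $T$ matter, so $n\le Cv$. The pairs with $v_k>2v$ contribute at most $Cv^{2N}\P\{\max Z\ge2v\}=o(\Psi(v))=o(S)$.

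Let $v_k\le2v$, and use \eqref{eq:reg} at a point $t\in Q_k\cap T$. Every $s\in Q_j$ satisfies $n/(2v)\le|s-t|\le2\sqrt Nn/v$. Suppose that $E_j\cap E_k$ occurs and $M\le c_1n$, where $c_1$ is a small constant. Then $E_k$ gives $z\ge v/2$, and $E_j$ gives a point $s\in Q_j$ with
\[
v_k\le Z(s)\le z-cz|s-t|^2+M|s-t|\le z-c_2n^2/v .
\]
Using \eqref{eq:small} on the event $\{M>c_1n\}$, we obtain
\[
\P(E_j\cap E_k)\le\Psi(v_k+c_2n^2/v)+C\Psi(v_k)\E\{e^{CM}\one_{\{M>c_1n\}}\}\le Ce^{-cn}\Psi(v_k).
\]
Summation gives the first bound. The second follows from Lemma \ref{lem:grid} with $L=1$.
\end{proof}

\begin{lemma}\label{lem:one}
Fix $d>0$. Let $b\in\B_1$, put $w=\inf b$, and suppose that $D=\{b<\infty\}$ has diameter at most $d/w$. Then $R(b)\le C_d\Psi(w)/w$ for large $w$.
\end{lemma}
\begin{proof}
By the second identity in \eqref{eq:Morse},
\[
(\nu(b)-1)_+\le2\,\#\{x:F(x)=0,\ \det DF(x)<0\}\,\one_{\{\sup_DZ\ge w\}}.
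\]
Let $x$ be a point of differentiability of $J$, and put $t=J(x)$ and $U=Dg(x)+w\La(t)DJ(x)$. We claim that $\det U\ge0$.

Compare the one-sided derivatives at $0$ and $1$ of the convex function in the definition of $\nabla^2b\succeq-w\La$. With $t'=J(x')$, this gives
\[
\langle g(x')-g(x),t'-t\rangle\ge-w\int_0^1(t'-t)^T\La(t+\tau(t'-t))(t'-t)\,d\tau .
\]
Letting $x'\to x$ in the direction $\xi$, we get $\langle U\xi,DJ\xi\rangle\ge0$. The matrix $W=KI_N-w\La(t)$ is positive definite, and $U=I_N-W\,DJ$. If $0<\ep\le1$ and $(U+\ep W\,DJ)\xi=0$, the inner product with $DJ\xi$ gives $DJ\xi=0$, and then $\xi=0$. So $\det(U+\ep W\,DJ)$ does not vanish for $\ep\in(0,1]$. It equals $1$ at $\ep=1$, and the claim follows.

In the notation \eqref{eq:reg},
\[
DF(x)=U-\big[(w-z)\La(t)+\nabla^2Y(t)\big]DJ(x),\qquad|U|\le C,\quad|DJ|\le1/w .
\]
Hence the negative part of $\det DF(x)$ is at most $Cw^{-1}(1+|z-w|+M)^N$. Conditioning on $\nabla Z(t)=g$ affects only $Y$, and regression gives $\E\{(1+M)^Ne^{2dM}\mid\nabla Z(t)=g\}\le C_de^{C_d|g|}$. By \eqref{eq:KR} and \eqref{eq:small},
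\[
R(b)\le\frac{C_d\Psi(w)}{w}\int_{\R^N}e^{C_d|g(x)|-c|g(x)|^2}dx .
\]
The integral is bounded in terms of $d$, since $x-g(x)=KJ(x)$ stays in a set of diameter at most $Cd$.
\end{proof}

\begin{theorem}\label{thm:threshold}
Assume $({\bf H}1)$ and $({\bf H}2)$.
\begin{itemize}
\item[(i)] Uniformly over $b\in\B_1$, $\ \E|\chi(A(b))-\one_{\{A(b)\ne\emptyset\}}|=o(P(b))$ as $P(b)\to0$. If $\sigma>0$, the bound cannot be replaced by $P(b)^\gamma$ for any $\gamma>1$.
\item[(ii)] For every $\theta>1$ there are $c>0$ and a sequence of $C^\infty$ barriers $b\in\B_\theta$ along which $P(b)\to0$ and $\E\{\chi(A(b))\}\ge(1+c)P(b)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Use the grid of side $1/v$, fix $L$, and put $w_k=\inf b^k\ge v$. If $w_k\le2v$, Lemma \ref{lem:one} gives $R(b^k)\le C_LP(b^k)/v$. If $w_k>2v$, Lemma \ref{lem:uniform} with $B=\{h:\max h\ge1\}$ gives $R(b^k)\le e^{-w_k^2/4}\le e^{-v^2}$, and there are $O((v+L)^N)$ such terms. By Lemmas \ref{lem:grid} and \ref{lem:double},
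\[
R(b)\le(Ce^{-cL}+o(1))P(b)\qquad\text{as }v\to\infty.
\]
Since $L$ is arbitrary, $R(b)=o(P(b))$, and \eqref{eq:err} applies. The last assertion follows from Theorem \ref{thm:main}(ii), because $\B_\theta\subset\B_1$ and $\kappa(\theta)\to1$ as $\theta\uparrow1$.

(ii) Fix an interior point $t_0$ and a unit vector $e$. Put $\lambda=e^T\La(t_0)e$ and choose $\lambda<a'<a<\theta\lambda$. For large $w$, Lemma \ref{lem:test} applies to $s=t_0-e/w$, $t=t_0+e/w$ and
\[
b_0(y)=w+\frac{aw}2(w^{-2}-\tau^2),\qquad\tau=e^T(y-t_0).
\]
By \eqref{eq:small}, $\lim P(b_n)\le C\Psi(w)$. Use \eqref{eq:reg} at $t_0$ and consider the event
\[
w+\frac{a'}{2w}<z<w+\frac a{2w},\qquad|\nabla Z(t_0)|\le\frac{a'-\lambda}4,\qquad M\le\sqrt w .
\]
Its probability is at least $c\Psi(w)$. On it $Z(t_0)<b_0(t_0)$, while Taylor's formula gives
\[
Z(t_0\pm e/w)\ge w+\frac{a'-\lambda-o(1)}{4w}>w=b_0(t_0\pm e/w).
\]
So $\E\{\chi(A(b_n))\}-P(b_n)\ge c\Psi(w)/2$ for large $n$. Now let $w\to\infty$.
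\end{proof}

Although the heuristic fails beyond $\theta=1$, it can be repaired for every mean. Given any barrier $b$ with infimum $v$, let $\hat b$ be the supremum of all lower semicontinuous functions $f\le b$ with $\nabla^2f\succeq-v\La$. The constant $v$ is one of these, and suprema preserve convexity. Hence $\inf\hat b=v$ and $\hat b\in\B_1$.

\begin{theorem}\label{thm:envelope}
Assume $({\bf H}1)$ and $({\bf H}2)$. As $v=\inf b\to\infty$, uniformly over all barriers $b$,
\[
P(b)=\E\{\chi(A(\hat b))\}(1+o(1)).
\]
\end{theorem}
\begin{proof}
Clearly $P(b)\le P(\hat b)$. By Theorem \ref{thm:threshold}(i), it is enough to prove that $P(\hat b)-P(b)=o(P(\hat b))$. Put $l=\log v$. Define $E_k$, $v_k$ and $S$ for $\hat b$ and the grid of side $1/v$. In each nonempty $Q_k\cap T$ fix a point $t_k$, and let $z_k,Y_k,M_k$ be as in \eqref{eq:reg}. By \eqref{eq:small} and the exponential moments of $M_k$,
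\[
\sum_k\big[\P(E_k\cap\{M_k>l\})+\P\{z_k>v+l^2/v\}\big]=o(\Psi(v)).
\]
We discard these events.

Suppose now that $E_k$ occurs and $A(b)=\emptyset$. Then $M_k\le l$, $|z_k-v|\le l^2/v$ and $v_k\le2v$. Let $D=\{s\in T:|s-t_k|\le l^2/v\}$. Since $\nabla_s^2\rho(t_k,s)=-\La(s)+O(|s-t_k|)$, we have $|\nabla^2Z+v\La|\le C_1l^2$ on $D$. For $s\in D$ with $|s-t_k|\ge l^2/(2v)$,
\[
Z(s)\le v+l^2/v-cl^4/v+l^3/v<v .
\]
Put $\delta=C_1l^6/v^2$, and define
\[
f(s)=\max\{v,\ Z(s)+C_1l^2|s-t_k|^2-\delta\}\quad\text{on }D,\qquad f=v\quad\text{off }D.
\]
Then $f\le\max\{v,Z\}\le b$, and $f=v$ wherever $|s-t_k|\ge l^2/(2v)$. Convexity is a local property, so $\nabla^2f\succeq-v\La$. Therefore $f\le\hat b$, and
\begin{equation}\label{eq:window}
0\le\max_{Q_k\cap T}(Z-\hat b)\le\delta .
\end{equation}

Given $Y_k$, the maximum in \eqref{eq:window} increases in $z_k$ with slope at least $1/2$. So, if $M_k\le l$, \eqref{eq:window} confines $z_k$ to an interval of length at most $2\delta$ inside $[v_k-\sqrt NM_k/v,\infty)$. For $v_k\le2v$, this has probability at most
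\[
2\delta\phi(v_k)\E\{e^{2\sqrt NM_k}\}\le C\delta v\,\P(E_k).
\]
Summing and using Lemma \ref{lem:double}, we get $P(\hat b)-P(b)\le C\delta vP(\hat b)+o(\Psi(v))=o(P(\hat b))$.
\end{proof}

Taking $b=u$ on a closed set and $b=\infty$ elsewhere, Theorem \ref{thm:envelope} covers arbitrary compact parameter sets. Its proof uses the fact that high peaks are nearly paraboloids. Aza\"is and Pham (2016) used the same fact for centered stationary fields on certain non-convex sets.

\subsection{Stationary Gaussian Fields on Unbounded Sets}
We now take $T=\R^N$, so that $\{b<\infty\}$ can be a convex set of any size. We assume:
\begin{itemize}
\item[({\bf H}3).] $Z$ is stationary with $C^2$ paths, and $r(t)=\rho(0,t)=O(1/\log|t|)$ as $|t|\to\infty$.
\end{itemize}
This is the big-$O$ form of the condition of Berman (1964). It implies ({\bf H}2), since otherwise $r$ would be periodic along some line. Define $\B_\theta$ and $\kappa(\theta)$ as before, with $T=\R^N$. Then $\kappa(\theta)$ is the infimum of the corresponding exponents of all cubes.

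For $\theta<1$ we have $1<\kappa(\theta)\le2$. Indeed, if $h(s),h(t)\ge1$, then $\|h\|_H^2\ge2/(1+r(t-s))$. This is bounded away from $1$ for $|t-s|\ge1$, and closer pairs are covered by Lemma \ref{lem:bad} on a fixed cube. For the upper bound, take $h=[r(\cdot-s)+r(\cdot-t)]/(1+r(t-s))$ and let $|t-s|\to\infty$.

Fix a grid so fine that $r(t-s)\ge1/2$ whenever $s$ and $t$ lie in the same cube.

\begin{lemma}\label{lem:far}
Assume $({\bf H}3)$ and let $0<\ep<1$. There are $L$, $C$ and $p_0>0$ such that, for every barrier with $\{b<\infty\}$ bounded and $P(b)\le p_0$,
\[
S\le CP(b)\qquad\text{and}\qquad S_L\le CP(b)^{2-\ep}.
\]
\end{lemma}
\begin{proof}
Write $p_k=\P(E_k)$. Let $n=|j-k|_\infty>L$ and $\rho_n=C_0/\log n$, where $C_0$ is such that $r(t-s)\le\rho_n/4$ on $Q_j\times Q_k$. Choose $L$ with $\rho_L\le\ep/4$.

On each of the two cubes, decompose $Z$ as in \eqref{eq:reg} at a point of that cube. Couple the two fields anew, so that the residuals $Y$ are independent of each other and of the pair of variables $z$, and these two variables have correlation $\rho_n$. The law on each cube is unchanged, and all cross-covariances are now at least $\rho_n/4$. By Slepian's inequality, applied on a countable dense subset of the graph of $b$, the probability of $E_j^c\cap E_k^c$ does not decrease. Hence neither does that of $E_j\cap E_k$.

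The inequality of Nelson (1973) states that $\E\{f_1(\xi_1)f_2(\xi_2)\}\le\|f_1\|_{1+\rho}\|f_2\|_{1+\rho}$ for standard normal variables with correlation $\rho\geq0$. Apply it to the conditional probabilities of $E_j$ and $E_k$ given the respective $z$. For $0<p_j\le p_k$, this gives
\[
\P(E_j\cap E_k)\le(p_jp_k)^{1/(1+\rho_n)}\le p_k\,p_j^{1-2\rho_n}.
\]
If $p_j\ge n^{-2(N+1)/\ep}$, then $p_j^{-2\rho_n}\le e^{4C_0(N+1)/\ep}$. Otherwise $p_j^{1-2\rho_n}\le p_j^{1-\ep/2}\le P(b)^{1-\ep}n^{-N-1}$. Summing over $j$ and $k$,
\[
S_L\le C\big(S^2+S\,P(b)^{1-\ep}\big).
\]
Lemma \ref{lem:grid} now gives $S\le CP(b)(1+S)$. Since $S$ is finite, both assertions follow for small $p_0$.
\end{proof}

\begin{theorem}\label{thm:RN}
Assume $({\bf H}3)$ and let $T=\R^N$. For every $\theta\geq0$ and all $b\in\B_\theta$ with $P(b)$ small enough, $A(b)$ is almost surely compact. Theorems \ref{thm:main} and \ref{thm:threshold} remain true, the barriers in their parts (ii) being $C^\infty$ on a cube and infinite outside it.
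\end{theorem}
\begin{proof}
The lower bounds follow from those for cubes. For the upper bounds, suppose first that $\{b<\infty\}$ is bounded. The barriers $b^k$ are finite only on translates of one cube, and $P(b^k)\le P(b)$. By stationarity, the earlier estimates apply to all of them with the same constants. Let $\theta<1$ and $1<\gamma<\kappa(\theta)$, and take $\ep<2-\gamma$. By \eqref{eq:R} and Lemmas \ref{lem:grid} and \ref{lem:far},
\[
R(b)\le P(b)^{\gamma-1}\sum_kP(b^k)+S_L\le CP(b)^\gamma .
\]
The constant is absorbed by decreasing $\gamma$. For $\theta=1$, the proof of Theorem \ref{thm:threshold}(i) gives $R(b^k)=o(P(b^k))$ uniformly in $k$, and the same summation gives $R(b)=o(P(b))$.

For general $b$, apply these results to its restrictions to $[-n,n]^N$. Lemma \ref{lem:far} gives $\sum_k\P(E_k)\le CP(b)$ in the limit, so $A(b)$ is almost surely bounded by the Borel--Cantelli lemma. It therefore coincides with the excursion set of the restriction for large $n$. The bounds on $\E|\chi(A(b))-\one_{\{A(b)\ne\emptyset\}}|$ follow from \eqref{eq:err} and Fatou's lemma.
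\end{proof}

\begin{remark}
The order $1/\log|t|$ cannot be relaxed, because of a phenomenon found by Mittal and Ylvisaker (1975). Let $N=1$, assume ({\bf H}1) and ({\bf H}2) on bounded intervals, and suppose that $r(t)\log t\to\infty$. Take $b=v=\sqrt{2\log n}$ on $[0,n]$ and $b=\infty$ elsewhere, so that $b\in\B_0$. Rice's formula gives $\E\{\chi(A(b))\}\ge\sqrt\La/(2\pi)$. We show that nevertheless $P(b)\to0$.

Choose $\delta>0$ with $1-r(2t)\ge2(1-r(t))$ for $|t|\le\delta$, and an integer $q$ with $r>0$ on $[q\delta,\infty)$. Put $\omega=\min\{1/2,\min_{[q\delta,n]}r\}$, so that $\omega v^2\to\infty$. Cover $[0,n]$ by $q+1$ families of intervals of length at most $\delta$, with gaps $q\delta$ in each family. On the $i$th interval of a family, compare $Z(t)$ with $\sqrt{1-\omega}\,Z_i(2t)+\sqrt\omega\,\xi$, where the $Z_i$ are independent copies of $Z$ and $\xi$ is an independent standard normal variable. This field has smaller covariances than $Z$. By Rice's formula, its maximum is at most $v-\omega v/2+O_\P(1/v+\sqrt\omega)$, which is below $v$ with probability tending to one. Slepian's inequality gives $P(b)\to0$.
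\end{remark}

\section{The Error Exponent}
For many stationary fields the constant $\kappa_*$ can be dropped from \eqref{eq:main}. Let $\lambda_2(e)$ and $\lambda_4(e)$ be the variances of the first and second derivatives of $Z$ in the direction $e$. Then
\[
\sigma^2=\max_{|e|=1}\frac{\lambda_4(e)}{\lambda_2(e)^2}-1 .
\]
The next computation parallels that of the critical variance for monotone isotropic covariances in Taylor et al.\ (2005) and Aza\"is and Wschebor (2008).

\begin{proposition}
Assume $({\bf H}3)$, and suppose that $r$ is nonincreasing along each ray from the origin. Let $T$ be $\R^N$ or a compact convex set with nonempty interior. Then
\[
\kappa(\theta)=1+\frac{(1-\theta)^2}{\sigma^2},\qquad0\le\theta<1 .
\]
\end{proposition}
\begin{proof}
Since $\kappa_*$ can only increase when $T$ shrinks, it suffices to prove $\kappa_*\ge1+\sigma^{-2}$ for $T=\R^N$. Let $h\in H$, and suppose that $\{h\ge1\}$ is not convex on some line. Restrict everything to this line, and scale the parameter so that $r''(0)=-1$. Since $r$ vanishes at infinity, so does $h$. Hence $h$ has two local maxima of height at least $1$. Place the lower one at $0$ and the other at $\tau>0$, so that $h(\tau)\ge h(0)\ge1$ and $h'(0)=0$.

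Put $V(\tau)=\Var(Z(\tau)\mid Z(0),Z'(0))=1-r(\tau)^2-r'(\tau)^2$. Orthogonal projection gives
\[
\|h\|_H^2\ge h(0)^2+\frac{(h(\tau)-r(\tau)h(0))^2}{V(\tau)}\ge1+\frac{(1-r(\tau))^2}{V(\tau)} .
\]
The variable $Z(0)+Z''(0)$ is independent of $(Z(0),Z'(0))$ and has variance at most $\sigma^2$. Its covariance with $Z(\tau)$ is $r(\tau)+r''(\tau)$, so $|r+r''|\le\sigma\sqrt V$. Therefore $V'=-2r'(r+r'')\le-2\sigma r'\sqrt V$ on $[0,\infty)$. Since $V(0)=0$, integration gives $\sqrt{V(\tau)}\le\sigma(1-r(\tau))$. Hence $\|h\|_H^2\ge1+\sigma^{-2}$.
\end{proof}

\begin{corollary}
Let $r(t)=e^{-|t|^2/2}$ and $\ep>0$. There is $p_0=p_0(N,\ep)>0$ with the following property. For every closed convex set $D\subset\R^N$, every upper semicontinuous concave mean $m$ on $D$, and every level $u$ such that $P=\P\{A_u\neq\emptyset\}\le p_0$,
\[
|\E\{\chi(A_u)\}-P|\le P^{3/2-\ep}.
\]
The exponent $3/2$ cannot be increased. For means with $\nabla^2m\preceq\theta(u-\sup m)I_N$ and $0\le\theta<1$, the optimal exponent is $1+(1-\theta)^2/2$.
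\end{corollary}
\begin{proof}
Here $\La=I_N$, $\lambda_2=1$ and $\lambda_4=3$, so $\sigma^2=2$. Extend $m$ by $-\infty$ off $D$ and apply Theorem \ref{thm:RN}.
\end{proof}

\end{document}
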